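# A short proof of the tail-integral estimate for last passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baslingker, Spivak and Virág recently determined the diagonal shape function of last passage percolation on $\mathbb Z^q$ up to constants, in terms of a tail integral of the weights. We give a short proof that works directly on the lattice, in all dimensions at once, with no decomposition into scales. The upper bound follows from Hardy's inequality and one union bound. The lower bound follows from a one-pass greedy algorithm and Markov's inequality.

## 1. Introduction

Fix $q\ge2$. Give the sites of $B=\{1,\dots,n\}^q$ independent weights $X_v$ with a common law $\nu$ on $[0,\infty)$. Let $L_n$ be the largest weight of a directed lattice path from $(1,\dots,1)$ to $(n,\dots,n)$. By superadditivity, $\mu=\lim_n \mathbb EL_n/n$ exists in $[0,\infty]$. Put

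$$
p(x)=\nu(x,\infty),\qquad j(x)=p(x)^{\frac{2}{q+1}}\,x^{\frac{q-1}{q+1}},\qquad \alpha=\frac{q+1}{2q},
$$

$$
J_K=\int_0^K j(x)\,dx,\qquad J=\int_0^\infty j(x)\,dx .
$$

Throughout, constants are positive and depend only on $q$, unless stated otherwise.

**Theorem 1.** *There are constants $c,C$ such that, for every $\nu$, every $n\ge1$ and every $K\in(0,\infty)$,*

$$
c\,nJ_K^{\alpha}-K\;\le\;\mathbb EL_n\;\le\;C\,nJ^{\alpha}. \tag{1}
$$

*Consequently $\;cJ^\alpha\le\mu\le CJ^\alpha$.*

The last assertion follows from (1) by dividing by $n$ and letting $n\to\infty$, then $K\to\infty$. It is the main theorem of Baslingker, Spivak and Virág [1, Theorems 1 and 4]. In the plane it reads

$$
\mu\asymp\Big(\int_0^\infty \nu(x,\infty)^{2/3}x^{1/3}\,dx\Big)^{3/4}.
$$

### Previous work

Cox, Gandolfi, Griffin and Kesten [4] proved linear growth when $\mathbb E X^q(\log^+X)^{q+\varepsilon}<\infty$. Martin [9, 10] weakened this condition to $\int_0^\infty p(x)^{1/q}dx<\infty$. Ganguly, Ginsburg and Nam [5] showed that a finite second moment does not suffice in the plane. For inverse-square tails they proved a lower bound of order $n(\log n)^{3/4}/\log\log n$.

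The sharp result is due to [1]. Its proof rounds the weights to dyadic levels and then proceeds as follows.

- The upper bound is proved in a Poisson model with a quadratic energy penalty, by an induction over partition functions with a different temperature at each level. A coupling transfers it to the lattice.
- The lower bound is proved in a second Poisson model, by a recursive construction with a slope tolerance for each level. The tolerances are then optimized. Another coupling transfers the bound to the lattice, and its error is controlled by Martin's theorem on lattice animals.

The sequel [2] treats greedy lattice animals. It quotes the lower bound from [1] and adapts the induction for the upper bound. It also deduces finite-size estimates like (1) from the limit theorem, using a concentration inequality. I know of no other proof.

### What is new

The contribution of this note is the proof, which occupies Sections 2–4. It has no weight levels, induction over scales, partition functions or parameters to optimize. It uses neither an auxiliary percolation model nor the lattice animal theorem. In both halves, the integrand $j(x)$ comes from a direct estimate at the single threshold $x$.

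Beyond elementary probability, we use two textbook facts.

- **Hardy's inequality** [7, Theorem 326]. For $s_1,\dots,s_r\ge0$,
$$\sum_{m=1}^r\Big(\frac{s_1+\dots+s_m}{m}\Big)^2\le4\sum_{i=1}^r s_i^2 .$$
- **Mecke's formula** [8, Chapter 4]. For a Poisson process $\Pi$ with diffuse $\sigma$-finite intensity $\rho$ and measurable $F\ge0$,
$$\mathbb E\sum_{w\in\Pi}F(w,\Pi\setminus\{w\})=\int\mathbb EF(w,\Pi)\,\rho(dw).$$

Several ideas are borrowed. Building a path from heavy weights to light ones comes from [5] and [1], and measuring the cost of insertions by Dirichlet energy comes from [1]. Berger and Torri [3] used first-moment volume bounds under an energy constraint. A greedy path, without our energy test, appears in Hambly and Martin [6]. The coordinates $\xi_i$ in Section 3 are those of Lévy's construction of the Brownian bridge.

Section 5, which is not needed for Theorem 1, recovers the results of [1] on critical tails and on the two continuum models.

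## 2. Preliminaries

**Scaling.** Dividing the weights and $K$ by $\lambda>0$ divides each of $L_n$, $J_K^\alpha$ and $J^\alpha$ by $\lambda$. So we may rescale freely when proving (1).

**Quantiles.** For $0<u<1$ let $Q(u)=\min\{x\ge0:p(x)\le u\}$. The function $Q$ is nonincreasing, and

$$
Q(u)>x\iff u<p(x). \tag{2}
$$

In particular, $Q(U)$ has law $\nu$ if $U$ is uniform on $(0,1)$.

**Chains.** A *chain* is a subset of $B$ that is totally ordered coordinatewise. Write $X(S)=\sum_{v\in S}X_v$. Every chain extends to a directed path between the corners of $B$, so $L_n$ is the maximum of $X(S)$ over chains $S$.

**Coordinates.** Put $d=q-1$ and $T=q(n+1)$, and let $|\cdot|$ be the Euclidean norm. We identify $v\in\mathbb R^q$ with the pair $(t,z)\in\mathbb R\times\mathbb R^d$ given by

$$
t=v_1+\dots+v_q,\qquad z=(v_1-t/q,\dots,v_d-t/q).
$$

We call $t$ the *time* and $z$ the *position* of $v$. The points $(0,\dots,0)$ and $(n+1,\dots,n+1)$ become $(0,0)$ and $(T,0)$. This linear change of coordinates has three properties.

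- **(a)** The positions of the points of $\mathbb Z^q$ with a given integer time form a translate of $\mathbb Z^d$.
- **(b)** If all $v_i\ge0$, then $|z|\le t$. Indeed, this holds for each standard basis vector.
- **(c)** If $t>0$ and $|z|\le t/q^2$, then all $v_i>0$. Indeed, $|v_i-t/q|\le d|z|<t/q$ for $1\le i\le q$.

**Energy.** Let $S\subset(0,T)\times\mathbb R^d$ be a finite set with distinct times. Let $f_S:[0,T]\to\mathbb R^d$ be the piecewise linear interpolation of $(0,0)$, the points of $S$, and $(T,0)$. It has $\#S+1$ segments. Define

$$
\mathcal E(S)=\int_0^T|f_S'(t)|^2\,dt .
$$

Suppose we insert a new point $(t,z)$, whose time splits a segment into durations $a,b>0$. Put $y=z-f_S(t)$. The slope $g$ of that segment is replaced by the two slopes $g+y/a$ and $g-y/b$. Expanding the squares gives

$$
\mathcal E(S\cup\{(t,z)\})-\mathcal E(S)=|y|^2\Big(\frac1a+\frac1b\Big). \tag{3}
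$$

## 3. The upper bound

Let $w_i=(t_i,z_i)$, $i=1,2,\dots$, be points with distinct times in $(0,T)$, listed in any order. Insert them one by one, starting from the empty set. Let $a_i,b_i,y_i$ be the quantities in (3) at the $i$th insertion, and put

$$
\sigma_i=\Big(\frac{a_ib_i}{a_i+b_i}\Big)^{1/2},\qquad \xi_i=\frac{y_i}{\sigma_i},\qquad A(w_1,\dots,w_m)=\Big(\frac{|\xi_1|+\dots+|\xi_m|}{m}\Big)^2 .
$$

The $i$th insertion raises the energy by $|\xi_i|^2$. Hardy's inequality therefore gives

$$
\sum_{m=1}^r A(w_1,\dots,w_m)\le4\,\mathcal E(\{w_1,\dots,w_r\}). \tag{4}
$$

**Lemma 2.** *There is a constant $C_1$ such that, for all distinct times $t_1,\dots,t_m\in(0,T)$ and all $x>0$,*

$$
\operatorname{vol}\{(z_1,\dots,z_m)\in\mathbb R^{dm}:A(w_1,\dots,w_m)\le x\}\le\big(C_1(xT/m)^{d/2}\big)^m .
$$

*Proof.* The $\sigma_i$ depend only on the times, and $z_i$ equals $\sigma_i\xi_i$ plus a linear function of $z_1,\dots,z_{i-1}$. So the change of variables is triangular, with $dz=\prod_i\sigma_i^d\,d\xi$.

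The $i$th insertion multiplies the product of the segment durations by $\sigma_i^2$. This product starts at $T$. By the AM–GM inequality, its final value is at most $(T/(m+1))^{m+1}$. Hence $\prod_i\sigma_i^2\le(T/m)^m$.

Finally, $A\le x$ means that $\sum_i|\xi_i|\le m\sqrt x$. The set of such $\xi$ has volume at most

$$
\int_{\mathbb R^{dm}}e^{\,m-\sum_i|\xi_i|/\sqrt x}\,d\xi=(C_1x^{d/2})^m,\qquad C_1=e\int_{\mathbb R^d}e^{-|y|}\,dy. \qquad\blacksquare
$$

To compare lattice counts with volumes, we perturb the sites. Let $\tilde v$ be the site $v$ with its position shifted by a uniform vector in $[0,1)^d$. The shifts are independent of each other and of the weights. Write $\tilde S=\{\tilde v:v\in S\}$.

**Proposition 3.** *There is a constant $C_2$ such that*

$$
\mathbb E\max_S\big(X(S)-4\mathcal E(\tilde S)\big)\le 3C_2\,TJ,
$$

*where the maximum is over all sets $S\subset B$ with distinct times.*

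*Proof.* Write $X_v=Q(U_v)$, where the $U_v$ are independent uniform variables, independent of the shifts. Let $\Omega_{m,x}$ be the event that there are sites $v_1,\dots,v_m$ with distinct times such that

$$
U_{v_1}<\dots<U_{v_m}<p(x)\qquad\text{and}\qquad A(\tilde v_1,\dots,\tilde v_m)\le x. \tag{5}
$$

Given $S$, list its sites as $v_1,\dots,v_r$ in increasing order of $U$, so that the heaviest come first. Put $A_m=A(\tilde v_1,\dots,\tilde v_m)$. By (4) and then (2),

$$
\begin{aligned}
X(S)-4\mathcal E(\tilde S)&\le\sum_{m=1}^r(X_{v_m}-A_m)_+
=\int_0^\infty\sum_{m=1}^r\mathbf 1\{A_m\le x<X_{v_m}\}\,dx\\
&\le\int_0^\infty\sum_{m\ge1}\mathbf 1_{\Omega_{m,x}}\,dx .
\end{aligned} \tag{6}
$$

The last expression does not depend on $S$.

We estimate $\mathbb P(\Omega_{m,x})$ by a union bound. For given sites, the two conditions in (5) are independent. The first has probability $p(x)^m/m!\le(ep(x)/m)^m$.

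There are at most $T^m$ choices of the times $t_1,\dots,t_m$; fix one. For each choice of sites with these times, the vector of perturbed positions is uniform on a unit cube in $\mathbb R^{dm}$. By (a), these cubes are disjoint. So the probabilities of the second condition sum to at most the volume in Lemma 2. Therefore

$$
\mathbb P(\Omega_{m,x})\le\Big(eC_1\,p(x)\,x^{d/2}\,(T/m)^{1+d/2}\Big)^m=\Big(\frac{C_2Tj(x)}{m}\Big)^{m(q+1)/2},
$$

where $C_2=(eC_1)^{2/(q+1)}$. Put $s=C_2Tj(x)$. The exponent $m(q+1)/2$ is at least $3/2$, so

$$
\sum_{m\ge1}\mathbb P(\Omega_{m,x})\le\sum_{m\ge1}\min\{1,(s/m)^{3/2}\}\le\int_0^\infty\min\{1,(s/u)^{3/2}\}\,du=3s .
$$

Taking expectations in (6) completes the proof. $\blacksquare$

**Proof of the upper bound in (1).** The cases $J=0$ and $J=\infty$ are trivial, so by scaling we may assume $J=1$.

Let $S$ be a chain. By (b), the slopes of $f_S$ have norm at most $1$. Every segment has duration at least $1$, so the slopes of $f_{\tilde S}$ have norm at most $1+\sqrt d\le q$. Thus $\mathcal E(\tilde S)\le q^2T$, and Proposition 3 gives

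$$
\mathbb EL_n\le(4q^2+3C_2)\,T\le 2q(4q^2+3C_2)\,n. \qquad\blacksquare
$$

## 4. The lower bound

Put $\kappa=1/(2q^2)$ and $\delta=\kappa^2/9$. We first show that a chain with few points and small energy has many cheap extensions. This step is deterministic.

**Lemma 4.** *Let $x,k\ge1$ be real numbers with $kx\le\delta T$. Let $S$ be a chain with $\#S+1\le k$ and $\mathcal E(S)\le\delta T$. Then there are at least*

$$
\frac T2\Big(\frac{xT}{18dk}\Big)^{d/2}
$$

*sites $v\in B\setminus S$ such that $S\cup\{v\}$ is a chain and $\mathcal E(S\cup\{v\})\le\mathcal E(S)+x$.*

*Proof.* Put $\ell=T/(9k)$ and $h=\sqrt{x\ell/2}$. The hypothesis gives $1\le x\le\kappa^2\ell$. Hence $\ell\ge1$ and $\sqrt d\le h\le\kappa\ell$.

Regard the segments of $f_S$ as half-open time intervals partitioning $[0,T)$. Call an integer $t\in[0,T)$ *good* if its segment has slope of norm at most $\kappa$, and $t$ is at distance at least $\ell$ from both ends of that segment. The steeper segments have total duration at most $\delta T/\kappa^2=T/9$. The distance condition excludes at most $2\ell+1\le3\ell$ integers from each segment, hence at most $T/3$ in all. So there are at least $T/2$ good times.

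Let $t$ be good, and let $v=(t,z)$ be a point of $\mathbb Z^q$ with $|z-f_S(t)|\le h$. By (3), inserting $v$ raises the energy by at most $2h^2/\ell=x$. The two new slopes have norm at most $\kappa+h/\ell\le1/q^2$. By (c), $v$ lies strictly between the two ends of its segment in each of the $q$ original coordinates. Thus $v\in B\setminus S$, and $S\cup\{v\}$ is a chain.

A ball of radius $h$ in $\mathbb R^d$ contains a cube of side $2h/\sqrt d$. By (a), each good time therefore supplies at least

$$
\lfloor 2h/\sqrt d\rfloor^d\ge(h/\sqrt d)^d=\Big(\frac{xT}{18dk}\Big)^{d/2}
$$

such sites. $\blacksquare$

**The greedy chain.** Give each site $v\in B$ an independent rate-one Poisson process on $(0,\infty)$, whose points we call its *tickets*. Let $\tau_v$ be its smallest ticket, and set $X_v=Q(1-e^{-\tau_v})$. These weights are independent with law $\nu$. If $v$ holds a ticket $u<1$, then $X_v\ge Q(u)$, because $1-e^{-\tau_v}\le\tau_v\le u$.

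Start with $S=\varnothing$, and go through all tickets $u<1$ in increasing order, using the following rule.

> Add the holder $v$ of ticket $u$ to $S$ if $v\notin S$, the set $S\cup\{v\}$ is a chain, and the energy rises by at most $Q(u)$.

Each accepted site raises the energy by at most its own weight. So at every stage

$$
\mathcal E(S)\le X(S)\le L_n. \tag{7}
$$

Let $N(x)$ be the number of sites accepted with a ticket $u<p(x)$. By (2), these sites have weight greater than $x$. They all belong to the final chain, so

$$
xN(x)\le L_n\qquad\text{and}\qquad\int_0^\infty N(x)\,dx\le L_n. \tag{8}
$$

Let $R(u)$ be the number of sites that would be accepted if they held the ticket $u$. This is determined by the tickets smaller than $u$. Since each site receives tickets at rate one, Mecke's formula gives

$$
\mathbb EN(x)=\int_0^{p(x)}\mathbb ER(u)\,du. \tag{9}
$$

**Proof of the lower bound in (1).** We have $J_K<\infty$, and the case $J_K=0$ is trivial. By scaling we may assume $J_K=2$. Since $j\le1$ on $[0,1]$, it follows that $K>1$ and $\int_1^Kj(x)\,dx\ge1$.

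We claim that $\mathbb EL_n+K>\delta T/4$. As $T\ge2n\ge nJ_K^\alpha$, this proves the lower bound with $c=\delta/4$. Suppose, to the contrary, that

$$
4(\mathbb EL_n+K)\le\delta T. \tag{10}
$$

Fix $x\in[1,K]$, and put $k=k(x)=4(\mathbb EN(x)+1)$. By (8) and (10), $kx\le\delta T$. By Markov's inequality, each of the events

$$
\{L_n\le\delta T\}\qquad\text{and}\qquad\{N(x)+1\le k\}
$$

has probability at least $3/4$. So both hold with probability at least $1/2$.

Suppose both hold, and let $u<p(x)$. By (7), the chain built from the tickets smaller than $u$ satisfies the hypotheses of Lemma 4. Since $Q(u)>x$, every site counted in that lemma is counted by $R(u)$. Hence (9) gives

$$
k\ge4\,\mathbb EN(x)\ge p(x)\,T\Big(\frac{xT}{18dk}\Big)^{d/2}.
$$

Solving for $k$, we obtain

$$
k(x)\ge(18d)^{-d/(d+2)}\,Tj(x)\ge\frac{Tj(x)}{18d}.
$$

Now integrate over $x\in[1,K]$, and use (8) and (10):

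$$
\frac{T}{18d}\le\int_1^Kk(x)\,dx\le4(\mathbb EL_n+K)\le\delta T=\frac{T}{36q^4}.
$$

This is a contradiction, and Theorem 1 is proved. $\blacksquare$

## 5. Critical tails and the continuum models

**Corollary 5** ([1, Theorem 5]). *If $p(x)\sim c_0x^{-q}$ with $c_0>0$, then $\mathbb EL_n\asymp n(\log n)^\alpha$ for $n\ge2$, with constants depending on $q$ and $\nu$.*

*Proof.* Here $j(x)\sim c_0^{2/(q+1)}/x$, so $J_n\asymp\log n$. Taking $K=n$ in (1) gives the lower bound for large $n$. The remaining $n$ are covered by $\mathbb EL_n>0$.

For the upper bound, apply (1) to the weights $X_v\wedge n$, whose tail integral is $J_n$. The discarded weight has mean $\mathbb E\sum_{v\in B}(X_v-n)_+=n^q\int_n^\infty p(x)\,dx=O(n)$. $\blacksquare$

Now let $\nu$ be any locally finite measure on $(0,\infty)$, and define $p,j,J_K,J$ as before. Consider a Poisson process of weighted points in $\mathbb R^q$ with intensity $dv\,\nu(dx)$. Let $P_r$ be the supremum of the weights of chains in $(0,r)^q$. For real $T>0$ let

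$$
D_T=\sup_S\big(X(S)-\mathcal E(S)\big),
$$

where $S$ ranges over finite sets of Poisson points with times in $(0,T)$. The map $v\mapsto(t,z)$ preserves volume, and linear interpolation minimizes energy. So $D_T$ is the entropy-controlled passage value of [1] with penalty coefficient $1$.

**Theorem 6.** *There are constants $c,C$ such that, for all $r,T,K\in(0,\infty)$,*

$$
c\,rJ_K^\alpha-K\le\mathbb EP_r\le C\,rJ^\alpha,\qquad\quad c\,TJ_K-K\le\mathbb ED_T\le C\,TJ .
$$

This implies Theorems 2 and 3 of [1] and the continuum parts of its Theorem 4.

*Proof.* By monotone convergence, we may assume that $\nu$ is finite and nonzero, with bounded support.

Replacing $\nu$ by $\theta\nu$ multiplies $J_K$ and $J$ by $\theta^{2/(q+1)}$. By dilation, it has the same effect on the law of $P_r$ as multiplying $r$ by $\theta^{1/q}$. It has the same effect on the law of $D_T$ as multiplying $T$ by $\theta^{2/(q+1)}$. To see this, apply the energy-preserving map $(t,z)\mapsto(\beta^2t,\beta z)$ with $\beta^{q+1}=\theta$. So in proving each inequality we may multiply $\nu$ by any positive constant.

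First take $\nu$ to be a probability measure. Realize the environment as a unit-rate Poisson process of pairs $(v,U)\in\mathbb R^q\times(0,1)$, with weights $Q(U)$. When considering $P_r$, put $B=(0,r)^q$ and $T=qr$. By (b), chains in $B$ have energy at most $T$.

*Upper bounds.* Follow the proof of Proposition 3 with $\tilde v=v$. By Mecke's formula applied $m$ times, the expected number of tuples satisfying (5) is $p(x)^m/m!$ times the integral, over $(t_1,\dots,t_m)\in(0,T)^m$, of the volume in Lemma 2. This gives the same bound on $\mathbb P(\Omega_{m,x})$, and hence

$$
\mathbb E\sup_S\big(X(S)-4\mathcal E(S)\big)\le3C_2TJ .
$$

Applying this to the weights $4X$ gives $\mathbb ED_T\le CTJ$. It also gives $\mathbb EP_r\le(4+3C_2J)T$, and scaling the weights to make $J=1$ yields $\mathbb EP_r\le CrJ^\alpha$.

*Lower bound for $P_r$.* Lemma 4 holds with volume in place of the number of sites. Indeed, the good real times have measure at least $T/2$, and a ball of radius $h$ has volume at least $(h/\sqrt d)^d$.

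Run the greedy rule, treating each Poisson pair $(v,U)$ with $v\in B$ as a ticket $U$ held by $v$. Let $R(u)$ be the volume of the set of points that would be accepted with ticket $u$. Then (7), (8) and (9) hold, and the rest of Section 4 is unchanged. When $J_K=2$, it gives $\mathbb EP_r+K>\delta T/4$. Scaling the weights gives $\mathbb EP_r\ge c_1rJ_K^\alpha-K$ with $c_1=\delta/4$.

*Lower bound for $D_T$.* This time multiply $\nu$ by a constant so that $J_K=J_*:=(2q/c_1)^{1/\alpha}$. Since chains have energy at most $T$, we have $D_T\ge P_{T/q}-T$. Therefore

$$
\mathbb ED_T\ge 2T-K-T=TJ_K/J_*-K. \qquad\blacksquare
$$
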